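\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

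\title{Local moduli of homogeneous nearly K\"ahler instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the moduli space of $\SU(3)$-instantons near the canonical connection on each of the four homogeneous nearly K\"ahler six-manifolds, and so decide which of the infinitesimal deformations found by Charbonneau and Harland are genuine. On $S^3\times S^3$ the connection is isolated, although it has a nine-dimensional space of infinitesimal deformations. On $\CC P^3$ the moduli space is locally a five-dimensional ball. On the flag manifold it is locally a union of three cones over $\CC P^7$ with a common vertex. In the last two cases every nearby instanton comes from a twistor fibration.
\end{abstract}

\section{Introduction}

An instanton on a nearly K\"ahler six-manifold is a connection whose curvature is a primitive form of type $(1,1)$. Such connections model the isolated singularities and the conical ends of $G_2$-instantons \cite{Wang,Driscoll}. The basic example is the canonical connection on the tangent bundle.

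Charbonneau and Harland \cite{CH} solved the linearised instanton equation at this connection on the four homogeneous manifolds $S^6$, $S^3\times S^3$, $\CC P^3$ and $F_{1,2,3}$. With structure group $\SU(3)$ the spaces of solutions have dimensions $0$, $9$, $25$ and $48$. They showed that five of the directions on $\CC P^3$ are tangent to instantons lifted from $S^4$, and left open whether the others lead to new instantons.

Several neighbouring problems have been studied since. Ball and Oliveira \cite{BO} classified the invariant solutions with structure group $\mathrm{SO}(3)$ on the flag manifold. In seven dimensions, Singhal \cite{Singhal} carried out the linear calculation on normal homogeneous nearly $G_2$ manifolds and showed that in most cases the deformations are genuine, and Waldron \cite{Waldron} found a smooth fifteen-dimensional family through the standard instanton on $S^7$. Foscolo \cite{Foscolo} proved that the infinitesimal deformations of the nearly K\"ahler structure of $F_{1,2,3}$ are obstructed at second order. To our knowledge the question left open in \cite{CH} has not been answered.

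This paper answers it by finding all instantons near the canonical connection. On $S^3\times S^3$ there are no others. On $\CC P^3$ there are only the lifts from $S^4$. On $F_{1,2,3}$ there are three fifteen-dimensional families, lifted along the three twistor fibrations over $\CC P^2$, and nothing else. The list is unchanged if all metric connections on the tangent bundle are allowed. The lifting construction is well known \cite{Popov}, so the main point is that the list is complete. The result is local, and we do not classify instantons far from the canonical connection.

We use Kuranishi's method to replace the instanton equation by a problem about an analytic function of finitely many variables. As in \cite{Foscolo}, the first obstruction comes from an invariant cubic polynomial. Here it is not sufficient in any of the three non-trivial cases, and the quartic term must be calculated. On the flag manifold the quartic term changes sign on the critical set of the cubic. We get around this by using the invariance of the cubic under the complexification of the symmetry group.

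Section \ref{sec:geom} fixes notation, and Section \ref{sec:obs} describes the reduction to finite dimensions. The quartic terms are calculated in Section \ref{sec:quartic}. The classification is stated and proved in Section \ref{sec:moduli}. An appendix contains a lemma on $3\times3$ matrices that is needed for the flag manifold.

\section{Geometry of the homogeneous spaces}\label{sec:geom}

Throughout, $M=G/H$ is one of
\[
G_2/\SU(3),\qquad \SU(2)^3/\SU(2),\qquad \Sp(2)/\Sp(1)\times\U(1),\qquad \SU(3)/\U(1)^2 .
\]
We recall some facts from \cite{Butruille,CH}. An automorphism of order three splits $\g_\CC=\hh_\CC\oplus\mm^+\oplus\mm^-$. The summands of $\mm_\CC=\mm^+\oplus\mm^-$ are the eigenspaces of the almost complex structure, and the Lie bracket gives isomorphisms $\Lambda^2\mm^\pm\to\mm^\mp$. The real part $P$ of the complex volume form is a non-zero multiple of $\ip{[\cdot,\cdot],\cdot}$, and $\dd P=2\omega^2$, where $\omega$ is the K\"ahler form.

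Let $A$ be the canonical connection on the $\SU(3)$-structure $G\times_H\SU(3)$, and let $F$ be its curvature. It is an instanton. Its stabiliser $\Gamma$ in the gauge group is the centraliser of $H$ in $\SU(3)$. We regard a one-form $a$ with values in the adjoint bundle as an $H$-equivariant function $G\to\mm^*\otimes\su(3)$, extended complex linearly to $\mm_\CC$. If $\partial_u$ is the left-invariant derivative along $u\in\g_\CC$, then
\[
\dd^Aa(u,w)=\partial_ua(w)-\partial_wa(u)-a([u,w]_\mm).
\]
A two-form $\phi$ determines a one-form $\phi^\natural$ by the rule $\phi^\natural([u,w])=\phi(u,w)$, where $u,w$ are both in $\mm^+$ or both in $\mm^-$. Thus $\phi^\natural=0$ exactly when $\phi$ has type $(1,1)$. Put $La=-(\dd^Aa)^\natural$ and $N(a)=(a\wedge a)^\natural$. For $u,w$ as above,
\begin{equation}\label{eq:L}
La([u,w])=a([u,w])-\partial_ua(w)+\partial_wa(u),\qquad N(a)([u,w])=[a(u),a(w)].
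\end{equation}
In an orthonormal basis $\phi^\natural_i$ is a fixed multiple of $\sum P_{ijk}\phi_{jk}$. This has two consequences. First, $L$ is $L^2$-symmetric on all $\mm^*_\CC$-valued functions on $G$, equivariant or not. Second, $N(a)$ is at each point the gradient of the cubic form $\frac13\ip{a,N(a)}$. We use the inner product $\Tr(XY^*)$ on matrices and the Haar probability measure on $G$. The scale of the metric on $\mm$ plays no role and is chosen for convenience in each case.

Let $\cH$ be the space of infinitesimal deformations of $A$. It consists of the one-forms $h$ such that $(\dd^A)^*h=0$ and $\dd^Ah$ is primitive of type $(1,1)$.

\begin{theorem}[{\cite[Theorem 3]{CH}}]\label{thm:CH}
On the four spaces, in the order listed above, $\cH$ is isomorphic as a representation of $G$ to $0$, $\g$, $\RR^5\oplus2\g$ and $6\g$.
\end{theorem}

The next lemma uses a standard argument; see for instance \cite[\S2]{BO}.

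\begin{lemma}\label{lem:primitive}
The connection $A+a$ is an instanton if and only if $La=N(a)$. A coclosed form $h$ lies in $\cH$ if and only if $Lh=0$. If $h\in\cH$ and $Lb=N(h)$, then $\dd^Ab+h\wedge h$ is primitive of type $(1,1)$.
\end{lemma}
\begin{proof}
In each case we must show that a certain $(1,1)$-form $\phi$ is primitive. Its covariant exterior derivative is respectively $0$ (with respect to $A+a$), $[F,h]$, and $[F,b]+[\dd^Ah,h]$. Each of these has zero wedge product with $P$. Differentiating $\phi\wedge P=0$ therefore gives $\phi\wedge\omega^2=0$.
\end{proof}

Our integrals are evaluated by Schur orthogonality. Given a vector $T$ in a unitary representation of $G$, we identify a linear form $\ell$ with the function $g\mapsto\ell(g^{-1}T)$. Round brackets denote the Hermitian product of linear forms. If $\ell$ and $\ell'$ belong to the dual of an irreducible summand $V$, then
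\begin{equation}\label{eq:schur}
\int_G\ell(g^{-1}T)\,\overline{\ell'(g^{-1}T')}\,\dd g=\frac{(\ell,\ell')\,\ip{T_V,T'_V}}{\dim V}.
\end{equation}
Inequivalent summands give orthogonal functions. We label irreducible representations by their dimensions, and say that $\ell$ has type $V$ in the situation above.

\section{Instantons and obstructions}\label{sec:obs}

Suppose that $h\in\cH$ and that $Lb=N(h)$ has a solution. Define
\[
Q(h)=\ip{b,N(h)}_{L^2}.
\]
Since $L$ is symmetric, $Q(h)$ does not depend on the choice of $b$. The equation may be solved one matrix entry at a time, and any solution can be made equivariant by averaging over $H$.

We work with connections of Sobolev class $L^2_4$. All statements in the next proposition refer to a sufficiently small neighbourhood of $0\in\cH$.

\begin{proposition}\label{prop:reduction}
There are a $\Gamma$-invariant subset $\cZ\subset\cH$ and a $\Gamma$-invariant real analytic function $f=f_3+f_4+\cdots$, with $f_j$ homogeneous of degree $j$, with the following properties.
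\begin{enumerate}[(i)]
\item Orthogonal projection onto $\cH$ identifies $\cZ$ with the set of small coclosed $a$ for which $A+a$ is an instanton. The quotient $\cZ/\Gamma$ is homeomorphic to a neighbourhood of $[A]$ in the moduli space.
\item Both $f$ and $\dd f$ vanish on $\cZ$.
\item The gradient of $f_3$ at $h$ is minus the projection of $N(h)$ onto $\cH$. If $N(h)$ is in the image of $L$, then $f_4(h)=-\frac12Q(h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi$ project two-forms onto the orthogonal complement of the primitive $(1,1)$-forms. The operator $\mathcal D=((\dd^A)^*,\pi\dd^A)$ has injective symbol and kernel $\cH$, so it has closed range. Let $\mathcal G$ be its inverse from the range to $\cH^\perp$, extended by zero on the orthogonal complement of the range. If $a$ is coclosed, $A+a$ is an instanton, and $h$ is the projection of $a$, then
\begin{equation}\label{eq:kur}
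a=h-\mathcal G(0,\pi(a\wedge a)).
\end{equation}
By the analytic implicit function theorem this equation has a unique small solution $a(h)=h+a_2(h)+\cdots$, which is $\Gamma$-equivariant. Let $\cZ$ be the set of $h$ for which $a(h)$ is coclosed and $A+a(h)$ is an instanton. Then (i) follows from the slice theorem \cite[\S4.2]{DK}.

Consider the Chern--Simons functional $\CS(a)=\frac12\ip{a,La}-\frac13\ip{a,N(a)}$, and put $f(h)=\CS(a(h))$. The gradient of $\CS$ is $La-N(a)$, so $\dd f=0$ on $\cZ$. The \L ojasiewicz inequality $|f|^\theta\le C|\dd f|$, valid near $0$ for some $\theta\in(0,1)$ \cite{Loj}, now gives (ii).

Since $Lh=0$, we have $f_3=-\frac13\ip{h,N(h)}$ and $f_4=\frac12\ip{a_2,La_2}-\ip{a_2,N(h)}$. Suppose that $Lb=N(h)$. The operator $L$ kills $\cH$ and the image of $\dd^A$, so we may take $b$ coclosed and orthogonal to $\cH$. By Lemma \ref{lem:primitive}, $\mathcal Db=-(0,\pi(h\wedge h))$. Hence $b=a_2$, and (iii) follows.
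\end{proof}

\section{The quartic obstruction}\label{sec:quartic}

In each case below we begin by writing down solutions of $Lh=0$. They are coclosed by Frobenius reciprocity, because the representation of $G$ that parametrises them does not contain the summand of $\su(3)$ in which they take values. By Theorem \ref{thm:CH} and a count of dimensions they make up all of $\cH$.

\subsection*{Case: $\SU(2)^3/\SU(2)$}

Identify $\su(2)$ with $(\RR^3,\times)$ and put $t=(1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$. Then $\mm^+$ and $\mm^-$ have bases $e_kt$ and $e_kt^2$. For $X=(X_0,X_1,X_2)\in\g$ write $\Ad(g^{-1})X=\xi_0+\xi_1t+\xi_2t^2$. With indices modulo $3$,
\[
\partial_{e_kt}\,\xi_n=\xi_{n-1}\times e_k,\qquad \bar\xi_n=\xi_{-n}.
\]
Equation \eqref{eq:L} becomes $La(e_kt^2)=a(e_kt^2)-\sum\epsilon_{kij}\partial_{e_it}\,a(e_jt)$, together with its conjugate. Let $S(u,w)=uw^T+wu^T-\frac23(u\cdot w)I$, with the dot product complex bilinear. Since $\sum\epsilon_{kij}S(u\times e_i,e_j)=-S(u,e_k)$, the elements of $\cH$ are given by
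\[
h(e_kt)=S(\xi_2,e_k),\qquad h(e_kt^2)=-S(\xi_1,e_k).
\]

\begin{proposition}\label{prop:S3}
For every $h\in\cH$ the form $N(h)$ is in the image of $L$. With $r_j=|X_j|^2$, the quartic $Q(h)$ is a positive multiple of $3\sum r_j^2-2\sum_{i<j}r_ir_j$. In particular it is positive for $h\neq0$.
\end{proposition}
\begin{proof}
Let $T_l$ be the matrix of $u\mapsto e_l\times u$. Taking commutators gives
\[
N(h)(e_kt^2)=\sum_l\bigl(\xi_2\xi_2^T-2(\xi_2\cdot\xi_2)I\bigr)_{kl}T_l .
\]
We look for $b$ with $b(e_kt)=\sum p_{kl}T_l$ and $b(e_kt^2)=\sum\bar p_{kl}T_l$. Put $(\curl p)_{kl}=\sum\epsilon_{kij}\partial_{e_it}\,p_{jl}$ and $n_{ij}=\xi_i\cdot\xi_j$. Then
\begin{align*}
\curl(\xi_i\xi_j^T)&=2\xi_{i-1}\xi_j^T+\xi_{j-1}\xi_i^T-n_{i,j-1}I,\\
\curl(n_{ij}I)&=\xi_{i-1}\xi_j^T-\xi_j\xi_{i-1}^T+\xi_{j-1}\xi_i^T-\xi_i\xi_{j-1}^T .
\end{align*}
It follows that the equation $\bar p-\curl p=\xi_2\xi_2^T-2n_{22}I$ is solved by
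\[
10p=4\xi_1\xi_1^T+3\xi_0\xi_2^T-12\xi_2\xi_0^T-(8n_{11}+7n_{02})I .
\]
Thus $Q(h)$ is a positive multiple of the real part of the mean of
\[
\xi_1^T\bar p\,\xi_1-2n_{11}\Tr\bar p=\tfrac25\bigl(n_{12}^2+8n_{11}n_{22}+11n_{01}n_{11}\bigr).
\]
Now $3\xi_n=\sum_j\zeta^{-nj}x_j$, where the $x_j$ are independent and uniformly distributed on the spheres $|x_j|^2=r_j$. For $i\neq j$ the mean of $(x_i\cdot x_j)^2$ is $r_ir_j/3$. Writing $R=\sum r_j^2$ and $E=\sum_{i<j}r_ir_j$, the means of $81n_{12}^2$, $81n_{11}n_{22}$ and $81n_{01}n_{11}$ are therefore $R+\frac73E$, $R+\frac13E$ and $R-\frac53E$. Their sum with weights $1,8,11$ is $\frac{20}3(3R-2E)$. Finally, $E\le R$.
\end{proof}

\subsection*{Case: $\Sp(2)/\Sp(1)\times\U(1)$}

We realise $\g_\CC$ as the quadratic polynomials in $z_+,z_-,z_1,z_2$ under the Poisson bracket $\{z_A,z_B\}=\epsilon_{AB}$. Here $\epsilon$ is skew, $\epsilon_{+-}=\epsilon_{12}=1$, and $\epsilon_{\mu i}=0$ for $\mu\in\{+,-\}$ and $i\in\{1,2\}$. The real structure is induced by $(z_+,z_-,z_1,z_2)\mapsto(z_-,-z_+,z_2,-z_1)$. The space $\mm^\pm$ is spanned by $z_\pm z_i$ and $z_\mp^2$. Write $c_{AB}=c(z_Az_B)$ for the components of a one-form, so that
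\[
|c|^2=\sum|c_{\mu i}|^2+\tfrac12\bigl(|c_{++}|^2+|c_{--}|^2\bigr).
\]
Equation \eqref{eq:L} reads
\begin{equation}\label{eq:LCP3}
(Lc)_{\pm\pm}=c_{\pm\pm}-\partial_{\pm1}c_{\pm2}+\partial_{\pm2}c_{\pm1},\qquad
(Lc)_{\pm i}=c_{\pm i}\pm\tfrac12\bigl(\partial_{\mp i}c_{\pm\pm}-\partial_{\pm\pm}c_{\mp i}\bigr).
\end{equation}

An element $X\in\g_\CC$ gives functions $X_{AB}$ on $G$, obtained by pairing $\Ad(g^{-1})X$ with $z_Az_B$. The operator $\partial_{CD}$ acts on them as $\{z_Cz_D,\cdot\}$ acts on the monomials. As linear forms they are orthogonal, with squared norm $2$ if $A=B$ and $1$ otherwise. An element $v\in\RR^5$ gives a real linear function $s$ on $S^4$ and functions $v_{\mu i}=\partial_{\mu i}s$. They satisfy $\partial_{\mu i}v_{\nu j}=-2\epsilon_{\mu\nu}\epsilon_{ij}s$, and $s$ and $v_{\mu i}$ have squared norms $\frac12$ and $1$.

The element of $\cH$ labelled by $(v,X)\in\RR^5\oplus\g_\CC$ is
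\[
h=\begin{pmatrix}\delta&\eta\\-\eta^*&0\end{pmatrix},
\]
where $\delta$ is a $2\times2$ block and $\eta$ is a column. With $v_\mu=(v_{\mu1},v_{\mu2})^T$, the non-zero components are
\[
\delta_{\mu i}=v_{\mu i}I-2v_\mu e_i^T,\qquad (\eta_{--})_j=2X_{+j},\qquad(\eta_{-i})_j=\epsilon_{ij}X_{++}.
\]
We use the decompositions $5\otimes10=5\oplus10\oplus35'$, $\mathrm{Sym}^2 10=1\oplus5\oplus14\oplus35$ and $\Lambda^210=10\oplus35'$, in which $35$ is the space of quartic polynomials.

\begin{proposition}\label{prop:CP3}
If $h=(v,X)$ is a critical point of $f_3$, then $(v\otimes X)_{10}=0$, the form $N(h)$ is in the image of $L$, and
\[
Q(h)=3|(v\otimes X)_5|^2+\tfrac{13}{35}|(v\otimes X)_{35'}|^2+\tfrac1{210}|(X\otimes\bar X)_{35}|^2 .
\]
\end{proposition}
\begin{proof}
We treat the three bihomogeneous parts of $N(h)$ in turn.

\emph{Terms quadratic in $v$.} We have $[\delta_{\mu1},\delta_{\mu2}]=2(v_{\mu2}\delta_{\mu1}-v_{\mu1}\delta_{\mu2})$, so $N(\delta)=L(2s\delta)$. The forms $s\delta$ and $N(\delta)$ have no components in common, so $Q$ has no term quartic in $v$.

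\emph{Mixed terms.} The upper right block of $N(h)$ is $\sigma=(\delta\wedge\eta)^\natural$. Its non-zero components are
\[
(\sigma_{--})_j=3X_{++}v_{-j},\qquad(\sigma_{-i})_j=v_{+i}X_{+j}-2v_{+j}X_{+i}.
\]
We write forms of this shape as pairs $[c_{--};c_{-i}]$. Introduce
\begin{align*}
E_j&=X_{++}v_{-j}-X_{+-}v_{+j},& E'_j&=X_{j1}v_{+2}-X_{j2}v_{+1},& E''_j&=sX_{+j},\\
K_j&=X_{++}v_{-j}+2X_{+-}v_{+j},& U&=v_{+1}X_{+2}-v_{+2}X_{+1},& V&=sX_{++}.
\end{align*}
These are orthogonal, with squared norms $3,3,\frac12$ and $6,2,1$. Also put
\[
D=E+E'-6E'',\qquad S_{ij}=v_{+i}X_{+j}+v_{+j}X_{+i},\qquad R=(U+2V)\epsilon ,
\]
so that $(S,S)=(R,R)=12$ and $(S,R)=0$. The map $c_j\mapsto\partial_{+i}c_j$ sends
\[
E+E'+2E''\mapsto0,\quad E-E'\mapsto2(U-V)\epsilon,\quad K\mapsto S-R,\quad D\mapsto-4(S+R),
\]
and the map $c_{ij}\mapsto\partial_{-2}c_{1j}-\partial_{-1}c_{2j}$ sends
\[
(U-V)\epsilon\mapsto E'-E,\qquad S\mapsto D-K,\qquad R\mapsto D+K.
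\]
The forms $E_1+E'_1+2E''_1$ and $U-V$ are highest weight vectors of types $5$ and $10$. By orthogonality, $K,D,S,R$ have type $35'$. Thus $\sigma=\sigma_5+\sigma_{10}+\sigma'+\sigma''$, where
\begin{align*}
\sigma_5&=\tfrac34[E+E'+2E'';0]=L\sigma_5, & \sigma_{10}&=[E-E';(U-V)\epsilon]\in\ker L,\\
\sigma'&=[K;\tfrac12(R-S)]=\tfrac12L\sigma', & \sigma''&=\tfrac14[D;0]=\tfrac1{12}L[-D;2(S+R)].
\end{align*}
The term $\sigma_{10}$ is the off-diagonal part of the projection of $N(h)$ onto $\cH$. It vanishes at a critical point of $f_3$, so there $(v\otimes X)_{10}=0$, and the formulae above give a solution of $Lc=\sigma$.

By the symmetry of the cubic form, the pointwise product of $\delta$ with the part of $N(h)$ quadratic in $X$ is $\re\ip{\eta,\sigma}$. So the part of $Q$ of bidegree $(2,2)$ is $2\re\ip{c+2s\eta,\sigma}$, where $s\eta=[2E'';V\epsilon]$. In type $5$ we find $(c,\sigma)=\frac92$ and $(s\eta,\sigma)=\frac32$. In type $35'$ we find $(c,\sigma)=6-\frac12$ and $(s\eta,\sigma)=2-\frac32$. Equation \eqref{eq:schur} now gives the first two terms in the statement.

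\emph{Terms quadratic in $X$.} These are the diagonal blocks $-(\eta\wedge\eta^*)^\natural$ and $\tau=-(\eta^*\wedge\eta)^\natural$. The first has trace $-\tau$, and we call its $(1,2)$ entry $\rho$. With $W=\bar X$, the non-zero components are
\[
\tau_{+i}=X_{++}W_{-i},\quad\tau_{-i}=X_{+i}W_{--},\quad
\rho_{+i}=-\epsilon_{i1}X_{++}W_{-1},\quad\rho_{-i}=\epsilon_{i1}X_{+1}W_{--}.
\]
By $\Sp(1)$-equivariance it suffices to solve $Lc=\tau$ and $Lc'=\rho$, and the contribution to $Q$ is then $\frac32\ip{c,\tau}+3\ip{c',\rho}$.

We treat separately the parts that are symmetric and skew in $(X,W)$, writing $\ell\cdot\ell'$ for $\frac12(\ell(X)\ell'(W)\pm\ell'(X)\ell(W))$ accordingly. Put
\[
T_i=\tfrac13(X_{++}\cdot X_{-i}+2X_{+-}\cdot X_{+i}),\quad
t_i=X_{++}\cdot X_{-i}-X_{+-}\cdot X_{+i},\quad
t'_i=X_{i1}\cdot X_{+2}-X_{i2}\cdot X_{+1}.
\]
These are orthogonal, with squared norms $\frac13,\frac32,\frac32$, and $X_{++}\cdot X_{-i}=T_i+\frac23t_i$. Also put $k=X_{++}\cdot X_{+-}$, and let $\curl c=\partial_{+1}c_2-\partial_{+2}c_1$.

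In the symmetric case let $m=X_{++}\cdot X_{11}-X_{+1}\cdot X_{+1}$ and $Z_i=X_{+i}\cdot X_{11}+2X_{+1}\cdot X_{1i}$. Then
\begin{gather*}
\partial_{-i}k=-3T_i,\qquad\partial_{-i}m=2\epsilon_{i1}(t_1+t'_1),\qquad\curl T=2k,\qquad\curl t=0,\\
\partial_{+1}t_1=\partial_{+1}t'_1=m,\qquad\curl Z=12\,\partial_{+1}T_1 .
\end{gather*}
Here $T$ and $Z$ have type $35$. The form $m$ is a highest weight vector of type $14$, so $t+t'$ has type $14$ and $t-t'$ has type $5$.

In the skew case let $l=X_{+1}\cdot X_{+2}$. Then
\[
\partial_{-i}k=T_i-\tfrac43t_i,\quad\partial_{-i}(k+l)=-t_i-t'_i,\quad\curl T=\tfrac13(4l-2k),\quad\curl(t+t')=4(k+l).
\]
The form $k+l$ is a highest weight vector of type $10$, so $t+t'$ has type $10$, while $T$ and $t-t'$ have type $35'$.

The substitution $w\colon(z_+,z_-)\mapsto(z_-,-z_+)$ is a symmetry of Equation \eqref{eq:LCP3}. Say that $c$ has parity $\kappa=\pm1$ if $c_{-i}=\kappa wc_{+i}$ and $c_{--}=\kappa wc_{++}$. Then $Lc$ has the same parity, and
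\[
(Lc)_{+i}=(1-\tfrac\kappa2\partial_{++}w)c_{+i}+\tfrac12\partial_{-i}c_{++},\qquad (Lc)_{++}=c_{++}-\curl c_+ .
\]
The operator in brackets equals $1+2\kappa$ on $T$, and $1-\kappa$ on $t$, $t'$ and $Z$. These identities give the following solutions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{right hand side}&\kappa&c_{+i}&c_{++}\\\hline
\tau,\text{ symmetric part}&-1&-\frac14T_i+\frac13t_i&-\frac12k\\
\rho,\text{ symmetric part}&1&-\epsilon_{i1}\bigl(\frac13T_1-\frac16(t_1+t'_1)\bigr)-\frac1{36}Z_i&-\frac13m\\
\tau,\text{ skew part}&1&\frac12T_i-\frac16(t_i+t'_i)&-k\\
\rho,\text{ skew part}&-1&-\epsilon_{i1}\bigl(-T_1+\frac13t_1\bigr)&0
\end{array}
\]
In the second row the term $-\frac13\epsilon_{i1}(t_1-t'_1)$ of type $5$ has been omitted from $\rho$. This term is killed by $L$ and is an entry of the projection of $N(h)$ onto $\cH$. At a critical point of $f_3$ it vanishes, and so $(X\otimes\bar X)_5=0$.

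It remains to evaluate $\frac32(c,\tau)+3(c',\rho)$ type by type. The form $Z$ is orthogonal to $T,t,t'$, so in the symmetric and skew cases we obtain respectively
\[
6\bigl(\tfrac1{12}T_1+\tfrac16(t_1-t'_1),\,T_1+\tfrac23t_1\bigr)\qquad\text{and}\qquad
6\bigl(-\tfrac12T_1+\tfrac16(t_1-t'_1),\,T_1+\tfrac23t_1\bigr).
\]
The first gives $\frac16$ in type $35$ and nothing in type $14$. The second involves only type $35'$, and equals $-1+1=0$. Equation \eqref{eq:schur} gives the last term in the statement.
\end{proof}

\subsection*{Case: $\SU(3)/\U(1)^2$}

Take $E_{32},E_{13},E_{21}$ as a basis of $\mm^+$. Write $c_{ij}=c(E_{ij})$, so that $c=\sum c_{ij}\theta_{ij}$ with $\theta=g^{-1}\dd g$, and $|c|^2=\sum|c_{ij}|^2$. For $X\in\sll_3\CC$ let $X_{ij}$ denote the function $(g^{-1}Xg)_{ij}$. Then
\[
\partial_{kl}X_{ij}=\delta_{jl}X_{ik}-\delta_{ik}X_{lj},\qquad
(Lc)_{ij}=c_{ij}+\partial_{kj}c_{ik}-\partial_{ik}c_{kj}\quad(\{i,j,k\}=\{1,2,3\}).
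\]
The off-diagonal $X_{ij}$ are orthonormal, and $(X_{ii},X_{jj})=\delta_{ij}-\frac13$. The element of $\cH$ labelled by $X,Y,Z\in\sll_3\CC$ is
\[
h=\begin{pmatrix}0&\eta_3&-\bar\eta_2\\-\bar\eta_3&0&\eta_1\\\eta_2&-\bar\eta_1&0\end{pmatrix},\qquad
\begin{aligned}
\eta_1&=X_{12}\theta_{13}-X_{13}\theta_{12},\\
\eta_2&=Y_{23}\theta_{21}-Y_{21}\theta_{23},\\
\eta_3&=Z_{31}\theta_{32}-Z_{32}\theta_{31}.
\end{aligned}
\]
The torus $\Gamma$ multiplies $X,Y,Z$ by arbitrary phases with product $1$.

Call two traceless matrices $X,Y$ \emph{compatible} if $\{X,Y\}=XY+YX$ is a scalar matrix. Put
\begin{gather*}
\alpha=|X|^2|Y|^2,\qquad\beta=|\Tr XY^*|^2,\qquad\gamma=|\Tr XY|^2,\\
k=\tfrac14|[X,Y]|^2,\qquad t_1=|X^*Y|^2,\qquad t_2=|XY^*|^2,
\end{gather*}
and define the symmetric function
\begin{equation}\label{eq:q}
q(X,Y)=-\alpha+44\beta+4\gamma+80k-60(t_1-t_2).
\end{equation}

\begin{proposition}\label{prop:flag}
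We have $f_3=\frac3{20}\re\Tr(\{X,Y\}Z)$. If $X,Y$ are compatible and $h=(X,Y,0)$, then $N(h)$ is in the image of $L$ and $Q(h)=q(X,Y)/1200$. The same holds after a cyclic permutation of $X,Y,Z$.
\end{proposition}
\begin{proof}
The formulae above are cyclically symmetric, so let $h=(X,Y,0)$. The $(2,1)$ entry of $N(h)$ is $\sigma=(\eta_1\wedge\eta_2)^\natural$, and it determines the $(1,2)$ entry. The only other entries are $\diag(-\tau^2,\tau^1,\tau^2-\tau^1)$, where $\tau^i=-(\eta_i\wedge\bar\eta_i)^\natural$. With $X^*_{ij}=(X^*)_{ij}$, the non-zero components are
\begin{align*}
\sigma_{23}&=-X_{12}Y_{23},&\tau^1_{23}&=X_{12}X^*_{31},&\tau^2_{31}&=Y_{23}Y^*_{12},\\
\sigma_{13}&=X_{13}Y_{21},&\tau^1_{32}&=X_{13}X^*_{21},&\tau^2_{13}&=Y_{21}Y^*_{32}.
\end{align*}

\emph{Some identities.} We have $\mathrm{Sym}^28=1\oplus8\oplus27$ and $\Lambda^28=8\oplus10^+\oplus10^-$, where $10^+=\mathrm{Sym}^3\CC^3$ contains $E_{12}\wedge E_{13}$. The linear forms $\{X,Y\}_{13}$ and $[X,Y]_{13}$ have squared norms $\frac{10}3$ and $6$. Hence the two components of $X\otimes Y$ of type $8$ have squared norms $\frac3{10}|\{X,Y\}_0|^2$ and $\frac23k$, where the subscript denotes the traceless part. The component of type $1$ has squared norm $\gamma/8$. The operator exchanging the two row indices, compressed to $\Lambda^28$, is $\pm1$ on $10^\pm$ and $0$ on $8$. Therefore
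\begin{equation}\label{eq:npm}
|(X\otimes Y)_{10^\pm}|^2=\tfrac12n_\pm-\tfrac13k,\qquad\text{where } n_\pm=\tfrac12\bigl(\alpha-\beta\pm(t_1-t_2)\bigr).
\end{equation}
Polarising $2\Tr X^4=(\Tr X^2)^2$ gives $t_1+t_2+|\{X,Y\}|^2=\alpha+\beta+\gamma$. So for a compatible pair
\begin{equation}\label{eq:CH}
t_1+t_2=\alpha+\beta-\tfrac13\gamma,\qquad|XY|^2=|YX|^2=k+\tfrac13\gamma .
\end{equation}

\emph{The off-diagonal entry.} Write $[ij,kl]=X_{ij}Y_{kl}-X_{kl}Y_{ij}$, extended linearly, and list the components of a form in the order $(c_{23},c_{13})$. The part of $\sigma$ that is skew in $(X,Y)$ equals $\frac16(\nu^++\nu^-+\nu^0)$, where
\begin{align*}
\nu^+&=\bigl([11-22,13]-[12,23],\ [22-11,23]-[21,13]\bigr),&L\nu^+&=-\nu^+,\\
\nu^-&=\bigl([22-33,13]-[12,23],\ [11-33,23]-[21,13]\bigr),&L\nu^-&=2\nu^-,\\
\nu^0&=\bigl([33-11,13]-[12,23],\ [33-22,23]-[21,13]\bigr),&L\nu^0&=2\nu^0 .
\end{align*}
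These have types $10^+$, $10^-$ and $8$, since their first components are $\partial_{12}[12,13]$, $-\partial_{23}[13,23]$ and $-[X,Y]_{13}$. Each has squared norm $12$.

The symmetric part of $\sigma$ is $\sigma'+\sigma''$, where $\sigma'=-\frac3{10}(\{X,Y\}_{13},-\{X,Y\}_{23})$ and $\sigma''$ has type $27$. We describe symmetric bilinear expressions by their values at $Y=X$. Then $\sigma''_{23}=-\frac25X_{12}X_{23}-\frac35X_{22}X_{13}$. The equation $Lc=\sigma''$ is solved by $c_{31}=c_{32}=0$ and
\begin{align*}
10c_{23}&=(4X_{11}+3X_{33})X_{13},&10c_{12}&=X_{23}^2,\\
10c_{13}&=-(4X_{22}+3X_{33})X_{23},&10c_{21}&=-X_{13}^2,
\end{align*}
and $(c,\sigma'')=\frac7{50}$.

Thus $\sigma-\sigma'$ is in the image of $L$. By $\Gamma$-invariance $f_3$ is real trilinear in $X,Y,Z$. Since $-\bar\eta_3=(Z^*_{13},-Z^*_{23})$, Equation \eqref{eq:schur} gives
\[
f_3=-2\re\ip{\sigma',-\bar\eta_3}=\tfrac3{20}\re\Tr(\{X,Y\}Z).
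\]
From now on $X$ and $Y$ are compatible, so that $\sigma'=0$. Let $I_1$ be the $L^2$ product of $\sigma$ with a preimage under $L$. Then
\[
I_1=-\tfrac1{30}|(X\otimes Y)_{10^+}|^2+\tfrac1{60}|(X\otimes Y)_{10^-}|^2+\tfrac1{48}\cdot\tfrac23k+\tfrac7{1350}\bigl(\tfrac12(\alpha+\beta)-\tfrac18\gamma\bigr),
\]
that is,
\begin{equation}\label{eq:I1}
21600\,I_1=-34\alpha+146\beta-14\gamma+420k-270(t_1-t_2).
\end{equation}

\emph{The diagonal entries.} The equation $Lc=\tau^1$ is solved by $c_{23}=c_{32}=0$ and
\[
c_{j1}=\tfrac14\bigl(X_{11}X^*_{1j}-X_{1j}X^*_{11}-\{X,X^*\}_{1j}\bigr),\qquad c_{1j}=-\tfrac12X_{11}X^*_{j1}\qquad(j=2,3).
\]
This solution is orthogonal to $\tau^1$. The same applies to $\tau^2$ by cyclic symmetry. Hence $Q(h)=2(I_1-I_2)$, where $I_2=\re\ip{c,\tau^2}$.

Put $S_X=\{X,X^*\}_0$, $K_X=[X^*,X]$ and $M_X=\frac3{10}S_X+\frac16K_X$. The parts of type $8$ of $c_{31}$ and $c_{13}$ are $-(\frac14S_X+\frac1{12}K_X)_{13}$ and $-(\frac1{20}S_X+\frac1{12}K_X)_{31}$. Those of $\tau^2_{31}$ and $\tau^2_{13}$ are $(M_Y)_{13}$ and $(M_Y)_{31}$. Together they contribute $-\frac18\ip{M_X,M_Y}$ to $I_2$.

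As linear forms on $8\otimes8$, the symmetric parts of $c$ and $\tau^2$ have product $-\frac14$, and the skew parts have product $0$. Type $8$ accounts for $-\frac3{10}$ and $-\frac16$ respectively. This leaves $\frac1{20}$ for type $27$, and two real numbers with sum $\frac16$ for the types $10^\pm$. The products $\ip{(X\otimes X^*)_{10^\pm},(Y\otimes Y^*)_{10^\pm}}$ are complex conjugates of each other. Equation \eqref{eq:schur} therefore gives
\[
I_2=-\tfrac18\ip{M_X,M_Y}
+\tfrac1{540}\Bigl(\tfrac{\beta+\gamma}2-\tfrac\alpha8-\tfrac3{10}\ip{S_X,S_Y}\Bigr)
+\tfrac1{120}\Bigl(\tfrac{\beta-\gamma}2-\tfrac16\ip{K_X,K_Y}\Bigr).
\]
By Equation \eqref{eq:CH},
\begin{gather*}
\ip{S_X,S_Y}=\beta+\tfrac13(\gamma-\alpha)+2k,\qquad\ip{K_X,K_Y}=\alpha+\beta-\gamma-2k,\\
\ip{S_X,K_Y}+\ip{K_X,S_Y}=-2(t_1-t_2).
\end{gather*}
So $21600\,I_2=-25\alpha-250\beta-50\gamma-300k+270(t_1-t_2)$. Subtracting this from Equation \eqref{eq:I1} leaves $9q(X,Y)$.
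\end{proof}

\section{The local moduli spaces}\label{sec:moduli}

We first identify the deformations that come from four dimensions. By an \emph{axis} of $\cH$ we mean the subspace $\{X=0\}$ in the case of $\CC P^3$, and any of the three subspaces on which two of $X,Y,Z$ vanish in the case of $F_{1,2,3}$. For $\CC P^3$ the next proposition is due to Charbonneau and Harland \cite[Corollary 1]{CH}.

\begin{proposition}\label{prop:axes}
The set $\cZ$ contains a neighbourhood of the origin in each axis. The corresponding instantons are obtained by lifting self-dual connections from $S^4$ or $\CC P^2$.
\end{proposition}
\begin{proof}
The forms in an axis take values in a $2\times2$ block $\mathfrak s\cong\su(2)$ of $\su(3)$. For $\CC P^3$ let $H'=\Sp(1)\times\Sp(1)$. For the $X$-axis of the flag manifold let $H'=\mathrm S(\U(1)\times\U(2))$; the other two axes are similar. In both cases the action of $H$ on $\mathfrak s$ extends to $H'$, with the additional $\SU(2)$ acting trivially. On the flag manifold this is because $\diag(u_1,u_2,u_3)$ acts on $\mathfrak s$ through $u_1^3$. So the bundle $G\times_H\mathfrak s$ and its connection are pulled back along the twistor fibration $G/H\to G/H'$. The formulae for $\delta$ and $\eta_1$ show that they too are pulled back.

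The base has positive scalar curvature. It can be oriented so that $W^-=0$ and so that a two-form is self-dual exactly when its pull-back has type $(1,1)$. For $\CC P^2$ this is the complex orientation, for which the self-dual forms are spanned by $\theta_{12}\wedge\theta_{13}$, its conjugate and the K\"ahler form. Pull-back also preserves the condition of being coclosed. Hence the connection on the base is self-dual, and the axis is its space of infinitesimal deformations.

On a compact four-manifold with $W^-=0$ and positive scalar curvature, the linearised self-duality operator is surjective at every self-dual connection \cite[proof of Theorem 6.1]{AHS}. By the implicit function theorem, every small $h$ in the axis is the orthogonal projection of a small coclosed form $a$ on the base that solves the self-duality equation. The pull-back of $a$ solves $La=N(a)$. It takes values in $\mathfrak s$, so its projection onto $\cH$ is $h$. Thus $h\in\cZ$.
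\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be the canonical connection on a homogeneous nearly K\"ahler six-manifold $G/H$. In the moduli space of instantons with structure group $\SU(3)$, the point $[A]$ has a neighbourhood homeomorphic to the following space:
\begin{center}
\begin{tabular}{c|c|c|c}
$G_2/\SU(3)$&$\SU(2)^3/\SU(2)$&$\Sp(2)/\Sp(1)\times\U(1)$&$\SU(3)/\U(1)^2$\\\hline
a point&a point&$\RR^5$\rule{0pt}{12pt}&$C\vee C\vee C$
\end{tabular}
\end{center}
Here $C=\CC^8/\U(1)$ is the open cone over $\CC P^7$, and the three copies are joined at the vertex $[A]$. In the last two cases every instanton sufficiently close to $A$ is gauge equivalent to one of those in Proposition \ref{prop:axes}.
\end{theorem}
\begin{proof}
The first case is contained in Theorem \ref{thm:CH}. We show that, near the origin, $\cZ=\{0\}$ in the second case and $\cZ$ is the union of the axes in the last two. The theorem then follows from Proposition \ref{prop:reduction}, since $\Gamma$ acts trivially on $\RR^5$ and by phases on each copy of $\sll_3\CC$. Note that $f$ vanishes on the axes, by Propositions \ref{prop:reduction} and \ref{prop:axes}.

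\medskip\noindent\textbf{Case: $\SU(2)^3/\SU(2)$}\par\smallskip\noindent
By Proposition \ref{prop:S3}, $f_3=0$ and $f_4$ is negative away from the origin. So the origin is an isolated zero of $f$.

\medskip\noindent\textbf{Case: $\Sp(2)/\Sp(1)\times\U(1)$}\par\smallskip\noindent
The function $f$ is even in $X$ by $\Gamma$-invariance, and it vanishes when $X=0$. Hence $f_3$ has bidegree $(1,2)$ in $(v,X)$, and $f_4=f_{2,2}+f_{0,4}$. The remaining terms are $O(|h|^3|X|^2)$.

Suppose that a sequence $h=(v,X)$ in $\cZ$ tends to $0$, with $X\neq0$. After passing to a subsequence, $v/|h|\to\hat v$, $X/|X|\to\hat X$ and $|X|/|h|\to\lambda$, where $\hat v$ and $\lambda$ are not both zero. The equation $\dd f=0$ gives $\partial_vf_3=O(|h||X|^2)$ and $\partial_Xf_3=O(|h|^2|X|)$. So $(\hat v,\hat X)$ is a critical point of $f_3$. Moreover,
\[
0=\dd f_h(h)-3f(h)=f_4(h)+O(|h|^3|X|^2).
\]
Dividing by $|h|^2|X|^2$ and taking the limit gives $f_{2,2}(\hat v,\hat X)+\lambda^2f_{0,4}(\hat X)=0$.

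By Proposition \ref{prop:CP3}, $f_{2,2}(\hat v,\hat X)$ is negative unless $\hat v=0$. The same proposition shows that $f_{0,4}(\hat X)$ is negative, because the component of type $35$ is the product of two non-zero quadratic polynomials. This is a contradiction.

\medskip\noindent\textbf{Case: $\SU(3)/\U(1)^2$}\par\smallskip\noindent
Consider a term in the Taylor series of $f$. Its degrees in $X,Y,Z$ have equal parity by $\Gamma$-invariance, and at least two of them are non-zero. Hence $f_4=f_{XY}+f_{YZ}+f_{ZX}$, with each summand of bidegree $(2,2)$ in the indicated variables. By Proposition \ref{prop:flag}, each summand equals $-q/2400$ on compatible pairs.

Suppose that a sequence in $\cZ$ tends to $0$ and avoids the axes. The facts that we use are symmetric in the three variables, so we may assume $|X|\ge|Y|\ge|Z|$ and $Y\neq0$. Every term of $f$ has degree at least two in $(Y,Z)$. The equation $\dd f=0$ therefore gives
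\begin{equation}\label{eq:almost}
\{X,Y\}_0=O(|X|^2|Y|),\qquad\{X,Z\}_0=O(|X|^2|Y|),\qquad\{Y,Z\}_0=O(|X||Y|^2).
\end{equation}
The terms of degree five and higher are $O(|X|^3|Y|^2)$. So are their derivatives along any linear vector field that acts on $X,Y,Z$ separately.

Let $\mathcal E$ be the Euler vector field in the variable $X$. The operator $\mathcal E-1$ kills $f_3$, so
\[
0=(\mathcal E-1)f=f_{XY}+f_{ZX}-f_{YZ}+O(|X|^3|Y|^2).
\]
Combining this with the corresponding equations for $Y$ and $Z$, we find
\begin{equation}\label{eq:each}
f_{XY},\ f_{YZ},\ f_{ZX}=O(|X|^3|Y|^2).
\end{equation}
The cubic $f_3$ is also invariant under simultaneous conjugation by $\GL_3\CC$. If $\mathcal V$ is a vector field generating this action, then $\mathcal Vf=0$ on $\cZ$ gives
\begin{equation}\label{eq:stat}
\mathcal V(f_{XY}+f_{YZ}+f_{ZX})=O(|X|^3|Y|^2).
\end{equation}

Pass to a subsequence along which $X/|X|\to X_1$, $Y/|Y|\to X_2$, $|Z|^2/|Y|^2\to w_{13}$ and $|Z|^2/|X|^2\to w_{23}$, and put $w_{12}=1$. If $w_{13}=0$, then $w_{23}=0$ and we keep only $X_1$ and $X_2$. Otherwise we also arrange that $Z/|Z|\to X_3$. By Equation \eqref{eq:almost} the $X_i$ are pairwise compatible.

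Now divide Equations \eqref{eq:each} and \eqref{eq:stat} by $|X|^2|Y|^2$ and take the limit. Conjugation preserves compatibility. We conclude that every $w_{ij}q(X_i,X_j)$ vanishes, and that their sum is stationary under conjugation. Lemma \ref{lem:matrices} in the appendix shows that this is impossible.
\end{proof}

\begin{corollary}
A non-zero element of $\cH$ is tangent to a smooth curve of instantons through $A$ if and only if $M$ is $\CC P^3$ or $F_{1,2,3}$ and the element lies in an axis.
\end{corollary}
\begin{proof}
After gauge fixing, such a curve projects to a curve in $\cZ$ with the same tangent vector. Near the origin $\cZ$ is a finite union of linear subspaces.
\end{proof}

Some natural enlargements of the structure group produce nothing new.

\begin{corollary}
Let $K\supset\SU(3)$ be a compact Lie group such that $\mathfrak k/\su(3)$ is a sum of copies of the representations $\RR$ and $\RR^6$, for example $\U(3)$, $\mathrm{SO}(6)$ or $G_2$. Then every instanton with structure group $K$ that is sufficiently close to $A$ is gauge equivalent to one of those in Theorem \ref{thm:main}.
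\end{corollary}
\begin{proof}
The trivial summands contribute no infinitesimal deformations, because abelian instantons are rigid \cite[Theorem 1]{CH}. By \cite[Proposition 8]{CH}, a deformation with values in $\RR^6=\mm$ requires a representation of $G$ whose Casimir eigenvalue equals that of $H$ on $\mm$. In the normalisation of that paper the latter is $-4$. The non-zero Casimir eigenvalues of the four groups are at most $-6$, $-\frac92$, $-5$ and $-\frac{16}3$ \cite[\S5]{CH}. So $\cH$ is unchanged when $\SU(3)$ is replaced by $K$. By uniqueness, the solution of Equation \eqref{eq:kur} is unchanged too.
\end{proof}

\appendix

\section{Compatible matrices}

\begin{lemma}\label{lem:matrices}
Let $X_1,\dots,X_n$, with $n=2$ or $3$, be non-zero pairwise compatible elements of $\sll_3\CC$. Let $w_{ij}\ge0$, for $i<j$, be weights that are not all zero. Suppose that $q(X_i,X_j)=0$ whenever $w_{ij}>0$. Then the function
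\[
g\mapsto\sum w_{ij}\,q(gX_ig^{-1},gX_jg^{-1})
\]
on $\GL_3\CC$ is not stationary at the identity.
\end{lemma}
\begin{proof}
Call a pair \emph{active} if its weight is positive. We may make a unitary change of basis, and we may rescale the matrices at the cost of changing the weights. Since $q$ vanishes on active pairs, we may also rescale the matrices along a variation without changing the derivative. In terms of the quantities in Equation \eqref{eq:npm},
\begin{equation}\label{eq:q2}
q=43\beta+4\gamma+80k-61n_++59n_-=43\alpha+4\gamma+80k-104n_++16n_- .
\end{equation}
When $\gamma=0$, Equation \eqref{eq:CH} gives $n_+=\alpha-t_2$, $n_-=\alpha-t_1$ and $k=|XY|^2$.

We first list the configurations. If $X$ is invertible and traceless, no two of its eigenvalues have sum zero, so $Y\mapsto\{X,Y\}$ is injective. A matrix compatible with $X$ is then a multiple of $X^{-1}$. If it is non-zero then $\Tr X^{-1}=0$, so $X^3$ is scalar, and there is no third matrix because $X^{-2}$ is not scalar. Up to conjugacy and scale there are three non-zero singular traceless matrices. The matrices compatible with them are as follows.
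\[
\begin{array}{c|c}
X&\text{basis of the compatible matrices}\\\hline
E_{11}-E_{22}&E_{12},\ E_{21}\\
E_{12}+E_{23}&E_{12}-E_{23},\ E_{13}\\
E_{13}&E_{11}-E_{33},\ E_{12},\ E_{23},\ E_{13}
\end{array}
\]
It follows that one of the four cases below occurs.

\medskip\noindent\textbf{Case: at most one matrix has rank greater than one}\par\smallskip\noindent
Take a matrix $Y$ of rank one, and normalise it to $E_{13}$. Any other matrix of the configuration has the form $X=aE_{12}+bE_{23}+cE_{13}+d(E_{11}-E_{33})$, and
\[
q(X,Y)=-61|a|^2+59|b|^2+43|c|^2+78|d|^2 .
\]
If the pair is active then $a\neq0$. Conjugation by $\diag(1,e^t,1)$ sends $(a,b)$ to $(e^{-t}a,e^tb)$, so it gives $q(X,Y)$ a positive derivative. This settles the case $n=2$. It also settles the case in which one matrix has rank two, since the list shows that the other two are then proportional.

Suppose that there are three matrices of rank one. Unless all three pairs are active, we can choose $Y$ to belong to every active pair. If all are active, the other two matrices are $X=aE_{12}+cE_{13}$ and $X'=a'E_{12}+c'E_{13}$, with $|c|>|a|$ and $|c'|>|a'|$. Along the same variation,
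\[
e^{2t}q(X,X')=43\bigl(|aa'|^2e^{-2t}+|cc'|^2e^{2t}\bigr)+\text{constant}.
\]
So $q(X,X')$ has a positive derivative as well.

\medskip\noindent\textbf{Case: two matrices are nilpotent of rank two}\par\smallskip\noindent
We may take $X=aE_{12}+bE_{23}+cE_{13}$ and $Y=aE_{12}-bE_{23}+c'E_{13}$, with $ab\neq0$. The third matrix, if present, is $E_{13}$. Conjugating by $\diag(e^{-t},1,1)$ and multiplying by $e^t$ replaces $b$ by $e^tb$ and changes nothing else. By the previous formula, this gives $q(X,E_{13})$ and $q(Y,E_{13})$ positive derivatives. With $u=|a|^2$ and $v=|b|^2$,
\[
q(X,Y)=43(u+v+|c|^2)(u+v+|c'|^2)-96uv-104u|c-c'|^2+16v|c+c'|^2 .
\]
Put $m=2v+|c|^2+|c'|^2$. Then $q\ge43u^2-165um$ and $\partial q/\partial v\ge43m-10u$. If $q=0$, it follows that $\partial q/\partial v\ge(43^2/165-10)u>0$.

\medskip\noindent\textbf{Case: two matrices are singular and not nilpotent}\par\smallskip\noindent
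After rescaling, and adding a third matrix with zero weights if necessary, we have $X_i=U\sigma_iV$ for $i=1,2,3$. Here the $\sigma_i$ are the Pauli matrices, $U$ is $3\times2$, $V$ is $2\times3$, and $VU=I$. The group $\GL_3\CC$ acts transitively on such pairs $(U,V)$.

Let $G_1=U^*U$ and $G_2=VV^*$. The matrix $G_2-G_1^{-1}=V(I-UG_1^{-1}U^*)V^*$ is positive semidefinite of rank at most one. So $G_1G_2$ has eigenvalues $1$ and $e^{2d}$, for some $d\ge0$. Rescaling $U$ and $V$ inversely, we may write
\[
G_1=p_0+\sum p_i\sigma_i,\qquad G_2=e^d\Bigl(r_0-\sum r_i\sigma_i\Bigr),\qquad p_0^2-\sum p_i^2=r_0^2-\sum r_i^2=1,
\]
with $p_0,r_0>0$. Put $s_\nu=p_\nu r_\nu$. Taking the trace of $G_1G_2$ gives $\cosh d=s_0-s_1-s_2-s_3$. For $\{i,j,l\}=\{1,2,3\}$ let $a_l=s_0+s_i+s_j-s_l$, so that $|X_l|^2=2e^da_l>0$. For the pair $(X_i,X_j)$ we have $\gamma=0$ and $\alpha=4e^{2d}a_ia_j$. Using the identity $\Tr M\Tr M'-\Tr MM'=\det M'\,\Tr(MM'^{-1})$ for $2\times2$ matrices, we also find
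\begin{align*}
k&=\Tr(G_1\sigma_lG_2\sigma_l)=2e^da_l,\\
n_+&=e^{2d}\Tr(G_1\sigma_lG_1^{-1}\sigma_l)=2e^{2d}(1+2p_i^2+2p_j^2),\\
n_-&=e^{2d}\Tr(G_2\sigma_lG_2^{-1}\sigma_l)=2e^{2d}(1+2r_i^2+2r_j^2).
\end{align*}
Hence $q(X_i,X_j)=4e^{2d}q_l$, where
\[
q_l=43a_ia_j+40e^{-d}a_l-104(p_i^2+p_j^2)+16(r_i^2+r_j^2)-44 .
\]
Since $G_2\ge G_1^{-1}$, we have $k\ge e^{-2d}n_+$. Equation \eqref{eq:q2} for an active pair then gives $e^{2d}>80/61$. In particular
\begin{equation}\label{eq:d}
d>0,\qquad\coth d-1<7 .
\end{equation}

As $d>0$, all variations of $p$ and $r$ on their hyperboloids are induced by conjugation. Indeed, we can write $G_2-G_1^{-1}=uu^*$ with $u$ depending smoothly on $(p,r)$, and take $U=\binom{G_1^{1/2}}{0}$ and $V=(G_1^{-1/2},u)$. Our original pair has this form in a suitable unitary basis.

Let $w_l$ be the weight of $q_l$, normalised so that $\sum w_l=1$, and put $m_l=1-w_l$. Define
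\[
\mathcal A=\sum w_la_ia_j,\quad\mathcal K=e^{-d}\sum w_la_l,\quad\mathcal P=\sum m_lp_l^2,\quad\mathcal R=\sum m_lr_l^2,\quad\Phi=43\mathcal A+40\mathcal K .
\]
Then $\Phi$ is a function of $s_0,\dots,s_3$, and $\sum w_lq_l=\Phi-104\mathcal P+16\mathcal R-44$. This sum vanishes at our configuration. Suppose that it is also stationary. Then there are Lagrange multipliers $\lambda,\mu$ with
\begin{equation}\label{eq:lagrange}
\tfrac12s_0\frac{\partial\Phi}{\partial s_0}=\lambda p_0^2=\mu r_0^2,\qquad
-\tfrac12s_i\frac{\partial\Phi}{\partial s_i}=(\lambda-104m_i)p_i^2=(\mu+16m_i)r_i^2 .
\end{equation}
Evaluating $\frac12\sum s_\nu\,\partial\Phi/\partial s_\nu$ directly and from these equations gives
\[
43\mathcal A-20\mathcal K(\coth d-1)=\lambda+104\mathcal P=\mu-16\mathcal R .
\]
Thus $\lambda\le\mu$. Using $\sum w_lq_l=0$ and Equation \eqref{eq:d}, we also obtain
\[
\lambda=44-16\mathcal R-20\mathcal K(\coth d+1)<44,\qquad\mu>43\mathcal A-140\mathcal K .
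\]

Suppose that $\mu>0$, and choose $l$ with $w_l$ maximal. Then $m_i,m_j\ge\frac12$, so Equation \eqref{eq:lagrange} forces $p_i=p_j=r_i=r_j=0$. It follows that $a_i=a_j=s_0+s_l\ge1$ and $a_l=\cosh d$. Hence $q_l\ge43+20-44>0$, a contradiction.

Suppose instead that $\mu\le0$. Since $\lambda\le\mu$, Equation \eqref{eq:lagrange} gives $p_i^2\le r_i^2$ whenever $m_i>0$. So every active pair has $t_1-t_2=n_+-n_-\le0$, and therefore $80k\le\alpha$ by Equation \eqref{eq:q}. Summing gives $40\mathcal K\le\mathcal A$. This implies $\mu>0$, again a contradiction.

\medskip\noindent\textbf{Case: one matrix is invertible}\par\smallskip\noindent
Here $n=2$, and we may assume that $X$ has eigenvalues $\zeta,\zeta^2,\zeta^3$ and that $Y=X^{-1}$. So $k=0$ and $\gamma=9$. Let $B$ be the Gram matrix of unit eigenvectors $e_1,e_2,e_3$. Conjugation induces all variations of its off-diagonal entries. Put
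\[
x_l=|B_{ij}|^2,\quad S=\sum x_l,\quad E=\sum_{i<j}x_ix_j,\quad\tau=\re(B_{12}B_{23}B_{31}),\quad\Delta=\det B=1-S+2\tau .
\]
Let $\Pi_j$ be the spectral projections of $X$. The matrix with entries $\Tr(\Pi_i\Pi_j^*)$ has all row and column sums equal to $1$, and its diagonal entries are $(1-x_l)/\Delta$. Hence $\Tr XY^*=3\sum\zeta^{2l}(1-x_l)/\Delta$, and
\[
\beta=9(S^2-3E)/\Delta^2 .
\]
The component of $X\otimes Y$ in $10^+=\mathrm{Sym}^3\CC^3\otimes(\Lambda^3\CC^3)^*$ is invariant under the centraliser of $X$. It is therefore a fixed multiple of $e_1e_2e_3/(e_1\wedge e_2\wedge e_3)$, whose squared norm is proportional to $\per B/\det B$, where $\per$ is the permanent. The same holds for $10^-$ with the dual basis. When $B=I$ we have $n_\pm=\frac92$. So Equation \eqref{eq:npm} gives
\[
n_+=\frac92\,\frac{\per B}{\det B}=\frac92+\frac{9S}\Delta,\qquad
n_-=\frac92\,\frac{\per B^{-1}}{\det B^{-1}}=\frac92+\frac{27\prod(1-x_l)}{\Delta^2}-\frac{9(3-S)}\Delta .
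\]
Substituting in Equation \eqref{eq:q2}, we find that $\varphi=\Delta^2q/9$ is given by
\[
\varphi=3-8S+48S^2+48E-177x_1x_2x_3-342\tau-16S\tau+12\tau^2 .
\]

Suppose that $\varphi$ and $\dd\varphi$ both vanish. Since $|\tau|<1$, we have $\partial\varphi/\partial\tau<0$. Varying the phase of $B_{12}$ shows that $B_{12}B_{23}B_{31}$ is real. Then $\tau^2=x_1x_2x_3$ and
\[
\varphi=3-8S+48S^2+48E-342\tau-16S\tau-165\tau^2 .
\]
This is positive if $\tau\le0$, so $\tau=\sqrt{x_1x_2x_3}>0$. Now vary the $x_l$ while keeping this relation. Subtracting the equations $x_i\,\partial\varphi/\partial x_i=0$ in pairs gives
\[
(x_i-x_j)(96S-16\tau-8+48x_l)=0 .
\]
We have $\tau\le(S/3)^{3/2}\le S/3$. If $96S-16\tau\le8$, then $S<\frac1{11}$ and $\tau<\frac1{180}$, which makes $\varphi$ positive. Therefore $x_1=x_2=x_3=y^2$ for some $y\in(0,1)$. Along this curve
\[
\varphi=(1-y)^2\bigl(3+6y-15y^2-378y^3-165y^4\bigr).
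\]
By Descartes' rule of signs the second factor has exactly one positive root, counted with multiplicity. So $\varphi$ has no double root in $(0,1)$. This contradiction completes the proof.
\end{proof}

\end{document}
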